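\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\dif}{\mathrm d}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dom}{Dom}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\DeclareRobustCommand{\prange}{\ensuremath{p>2}}
\title[Riesz transforms for \prange{} via Lipschitz graphs]{Riesz transforms on complete manifolds\\ for \prange{} via Lipschitz graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider a complete Riemannian manifold on which the heat flow obeys
\[
 |\nabla e^{-t\Delta}f|^2\le C_0e^{-t\Delta}(|\nabla f|^2).
\]
Chen, Duong, Li and Yan recently showed that $\nabla\Delta^{-1/2}$ is then
bounded on $L^p$ for all $2<p<\infty$, as Coulhon and Duong had conjectured.
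We give a short proof. It consists of one integration by parts under a
Lipschitz graph, followed by Stein's maximal theorem, and it uses no
Littlewood--Paley inequality.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $M$ is a complete Riemannian manifold without boundary, $\mu$ is
its volume measure, and $\|\cdot\|_p$ is the $L^p(\mu)$ norm of a function or
a vector field. We put $\Delta=-\dv\nabla\ge0$ and $H_t=e^{-t\Delta}$.
The domain of $\sqrt\Delta$ is $W^{1,2}(M)$, and on it
$\|\nabla u\|_2=\|\sqrt\Delta\,u\|_2$. The Riesz transform
$R=\nabla\Delta^{-1/2}$ is the contraction from $L^2(M)$ to $L^2(TM)$
determined by
\begin{equation}\label{eq:R}
 R\sqrt\Delta\,u=\nabla u\quad(u\in W^{1,2}(M)),\qquad R=0\ \text{ on }\ker\Delta .
\end{equation}
The problem of its boundedness on $L^p$ goes back to Strichartz
\cite{Strichartz}. For $p>2$, Coulhon and Duong \cite[Conjecture~1.1]{CD}
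proposed as a sufficient condition that, for some constant $C_0\ge1$,
\begin{equation}\label{eq:GE}
 |\nabla H_tf|^2\le C_0H_t(|\nabla f|^2),\qquad f\in C_c^\infty(M),\quad t>0.
\end{equation}
Their conjecture was confirmed by P.~Chen, Duong, J.~Li and Yan
\cite[Theorem~1]{CDLY}. The purpose of this note is to give a simpler proof.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:GE} and let $2<p<\infty$. There is a constant $C_{p,C_0}$,
determined by $p$ and $C_0$ alone, such that $R$ has a bounded extension
$L^p(M)\to L^p(TM)$ of norm at most $C_{p,C_0}$, and
\[
 \|\nabla f\|_p\le C_{p,C_0}\|\sqrt\Delta\,f\|_p,\qquad f\in C_c^\infty(M).
\]
\end{theorem}

\medskip
\noindent\textit{Remark.}
No hypothesis is needed for $1<p<2$. This was shown by R.~Chen, Jiang, B.~Li
and H.-Q.~Li \cite{CJLL}, following the Euclidean work of Ouyang, Spector and
Stockdale \cite{OSS}. For $p>2$ boundedness can fail, even under volume
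doubling and a Gaussian upper bound \cite{CD1999}.

\medskip
Let us place the theorem and the proof among earlier work. The case $C_0=1$
is that of nonnegative Ricci curvature, and is due to Bakry \cite{B1987}.
Auscher, Coulhon, Duong and Hofmann \cite{ACDH} obtained the range $p>2$ on
doubling manifolds from bounds for the heat kernel and its gradient. For
recent results under other curvature assumptions, see He \cite{He}.

The only previous proof of Theorem~\ref{thm:main} that we know is the one in
\cite{CDLY}. With $P_t=e^{-t\sqrt\Delta}$, it has two main parts. The first is
an $L^{p/2}$ bound for $\sup_iP_{2^i}(|R(I-P_{2^i})f|^2)$. It combines a
weighted Rellich identity, the time and the spatial Littlewood--Paley--Stein
inequalities, Khintchine's inequality, a dyadic summation and duality. The
second is a substitute for the good-$\lambda$ inequality on nondoubling
spaces, proved by a stopping time and a $TT^*$ argument.

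We need neither part. Given $u$ and a level $\lambda$, we write down a
\emph{Lipschitz} function $\rho\ge0$ on $M$ such that
$|\nabla P_tu(x)|\le C\lambda$ for $t\ge\rho(x)$ (Lemma~\ref{lem:height}).
The divergence theorem under the graph of $\rho$ bounds the $L^2$ norm of
$\nabla u-\nabla P_tu$ on that graph by an integral of maximal functions over
the set $\{\rho>0\}$ (Lemma~\ref{lem:graph}). There is no interior term, so
nothing has to be summed over scales. Chebyshev's inequality then bounds the
distribution function of $|\nabla u|$, and we integrate in $\lambda$.

Several ideas are borrowed. From \cite{CDLY} we keep the splitting
$u=P_tu+(u-P_tu)$ at a time after which $P_t(|\nabla u|^2)$ stays small, the
use of an identity of Rellich type for the second piece, the gradient bounds
in Lemma~\ref{lem:poisson}, and the approximation in \S\ref{sec:end}. The
proof of Lemma~\ref{lem:poisson} is the usual semigroup interpolation of
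Bakry and Ledoux, see \cite[\S4.7]{BGL}. Proving distribution inequalities by
Green's formula on Lipschitz regions is a classical method \cite{BG,FS}, and
so is the use of Rellich identities on such regions \cite{JK}. Describing the
region by a smooth average, rather than by cones, is in the spirit of
Merryfield \cite{Mer}. What we add is the pairing of the identity
\eqref{eq:rellich} with the height \eqref{eq:rho}. No result of \cite{CDLY} or
\cite{CJLL} is assumed below.

\section{An estimate for Poisson averages on Lipschitz graphs}

It is enough to treat real functions and connected $M$. For the general case,
separate real and imaginary parts and add $p$th powers over the components.

\subsection{Standard facts on the two semigroups}
The semigroup $H_t$ is symmetric, positivity preserving and contractive on
each $L^r$, and $C_c^\infty(M)$ is dense in $W^{1,2}(M)$ \cite{Strichartz}.
Stein's maximal theorem states that, for any such semigroup,
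$\|\sup_{s>0}|H_sh|\|_r\le C_r\|h\|_r$ for $1<r<\infty$, where $C_r$ depends
only on $r$. See \cite[Chapter~III]{Stein}, and \cite{Cowling} for semigroups
that need not preserve constants. For $g\in L^2\cap L^\infty$ we set
\[
 g^*=\sup_{s>0}\big(H_s(g^2)\big)^{1/2}.
\]
Then $|H_sg|\le g^*\le\|g\|_\infty$, and the maximal theorem for $g^2$ gives
\begin{equation}\label{eq:max}
 \|g^*\|_r\le C_r\|g\|_r,\qquad 2<r<\infty .
\end{equation}

The Poisson semigroup $P_t=e^{-t\sqrt\Delta}$ is given by subordination:
\begin{equation}\label{eq:sub}
 P_tg=\int_0^\infty H_sg\;\eta_t(s)\,\dif s,\qquad
 \eta_t(s)=\frac{t\,e^{-t^2/(4s)}}{2\sqrt\pi\,s^{3/2}} .
\end{equation}
Here $\eta_t$ is a probability density, so $P_t$ is also contractive on each
$L^r$. Moreover,
\begin{equation}\label{eq:eta}
 t\,\partial_t\eta_t(s)=\Big(1-\frac{t^2}{2s}\Big)\eta_t(s),
 \qquad\text{and hence}\qquad
 \int_0^\infty\frac{t^2}{2s}\,\eta_t(s)\,\dif s=1 .
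\end{equation}

Let $\D=\bigcap_k\Dom(\Delta^k)$, with its graph norms. By local elliptic
regularity $\D$ embeds continuously in $C^\infty(M)$. The spectral theorem
therefore shows that $H_tg(x)$ and $P_tg(x)$ are smooth on
$M\times(0,\infty)$ if $g\in L^2$, and on $M\times[0,\infty)$ if $g\in\D$.
For $g\in L^2$, the integral \eqref{eq:sub} and its $t$-derivative converge in
$\D$, so \eqref{eq:sub} may be evaluated and differentiated at every point.

\subsection{Pointwise bounds for Poisson averages}
Hypothesis \eqref{eq:GE} enters only through the next lemma.

\begin{lemma}\label{lem:poisson}
Assume \eqref{eq:GE}. Let $g\in L^2\cap L^\infty$, and let $u\in W^{1,2}(M)$
have bounded gradient. At every point of $M$ and for every $t>0$,
\begin{gather}
 |P_tg|\le g^*,\qquad t|\partial_tP_tg|\le2g^*,\qquad
 t|\nabla P_tg|\le\sqrt{C_0}\,g^*,\label{eq:P1}\\
 |\nabla P_tu|^2\le C_0P_t(|\nabla u|^2).\label{eq:P2}
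\end{gather}
\end{lemma}

\begin{proof}
The first two bounds follow from \eqref{eq:sub}, \eqref{eq:eta} and
$|H_sg|\le g^*$. By density, \eqref{eq:GE} holds almost everywhere for each
function in $W^{1,2}(M)$. For $u$ it holds everywhere, both sides being
continuous. Jensen's inequality in \eqref{eq:sub} then yields \eqref{eq:P2}.

For the remaining bound, fix $s>0$ and $0\le\phi\in C_c^\infty(M)$. For
$0\le a\le s$ write $\psi=H_a\phi$, $w=H_{s-a}g$ and
$\Phi(a)=\int_M\psi w^2\,\dif\mu$. The function $\Phi$ is continuous and
nonnegative. For $0<a<s$, both $\psi$ and $w$ belong to the algebra
$W^{1,2}\cap L^\infty$, so
\begin{align*}
 \Phi'(a)&=\int_M(2\psi w\,\Delta w-w^2\Delta\psi)\,\dif\mu
 =2\int_M\psi\,|\nabla w|^2\,\dif\mu\\
 &=2\int_M\phi\,H_a(|\nabla w|^2)\,\dif\mu
 \ge\frac2{C_0}\int_M\phi\,|\nabla H_sg|^2\,\dif\mu .
\end{align*}
Integrate over $(0,s)$ and note that $\Phi(s)=\int_M\phi\,H_s(g^2)\,\dif\mu$.
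As $\phi$ is arbitrary, we get $2s|\nabla H_sg|^2\le C_0H_s(g^2)$, everywhere
by continuity. By Jensen's inequality and \eqref{eq:eta},
\[
 t^2|\nabla P_tg|^2\le\int_0^\infty t^2|\nabla H_sg|^2\eta_t(s)\,\dif s
 \le C_0(g^*)^2\int_0^\infty\frac{t^2}{2s}\,\eta_t(s)\,\dif s=C_0(g^*)^2 .
 \qedhere
\]
\end{proof}

\subsection{A Rellich identity under a graph}
For an expression $G(x,t)$ and a function $\rho\ge0$ on $M$, we write
$[G]_{t=\rho}$ for the function $x\mapsto G(x,\rho(x))$. All derivatives
inside the brackets are taken before the substitution, and $\nabla$ and $\dv$
act in $x$ only.

\begin{lemma}\label{lem:graph}
Assume \eqref{eq:GE}. Let $u\in\D$ be such that $f=\sqrt\Delta\,u$ is
bounded. For every Lipschitz function $\rho:M\to[0,\infty)$,
\begin{equation}\label{eq:graph}
 \int_M\big[|\nabla u-\nabla P_tu|^2\big]_{t=\rho}\,\dif\mu
 \le7\sqrt{C_0}\int_{\{\rho>0\}}\max\{1,|\nabla\rho|\}\,(f^*)^2\,\dif\mu .
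\end{equation}
\end{lemma}

\begin{proof}
Let $v=u-P_tu=\int_0^tP_sf\,\dif s$, a smooth function on $M\times[0,\infty)$,
and let primes denote derivatives in $t$. Since $v'=P_tf$, we have
$\Delta v'=v'''$. Therefore
\begin{equation}\label{eq:rellich}
 2\dv(v\nabla v')=2\langle\nabla v,\nabla v'\rangle-2vv'''
 =\partial_t\big(|\nabla v|^2+(v')^2-2vv''\big).
\end{equation}
At $t=0$ the expression in parentheses equals $f^2$.

Suppose first that $\rho$ has compact support. The vector field
\[
 Y(x)=2\int_0^{\rho(x)}(v\nabla v')(x,t)\,\dif t
\]
is Lipschitz with compact support, so $\int_M\dv Y\,\dif\mu=0$. By the chain
rule and \eqref{eq:rellich},
\[
 \dv Y=\big[|\nabla v|^2+(v')^2-2vv''
       +2v\langle\nabla v',\nabla\rho\rangle\big]_{t=\rho}-f^2
 \qquad\text{a.e.}
\]
Where $\rho=0$, this right side and $[|\nabla v|^2]_{t=\rho}$ both vanish.
Integrating, and discarding $(v')^2$, we obtain
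\[
 \int_M\big[|\nabla v|^2\big]_{t=\rho}\,\dif\mu
 \le\int_{\{\rho>0\}}\big[f^2+2|v|\,|v''|
       +2|v|\,|\nabla v'|\,|\nabla\rho|\big]_{t=\rho}\,\dif\mu .
\]
By \eqref{eq:P1} we have $|f|=\lim_{t\downarrow0}|P_tf|\le f^*$ and, for $t>0$,
\[
 |v|\le tf^*,\qquad|v''|\le2f^*/t,\qquad|\nabla v'|\le\sqrt{C_0}\,f^*/t .
\]
The powers of $t$ cancel, and the last integrand is at most
$(5+2\sqrt{C_0}\,|\nabla\rho|)(f^*)^2$. This gives \eqref{eq:graph}.

For general $\rho$, fix $o\in M$ and put
$\rho_k=\min\{\rho,(k-d(o,\cdot))_+\}$, where $d$ is the Riemannian distance.
By completeness $\rho_k$ has compact support. Also
$\{\rho_k>0\}\subset\{\rho>0\}$ and $|\nabla\rho_k|\le\max\{1,|\nabla\rho|\}$
almost everywhere. At each point $\rho_k=\rho$ for large $k$, so
\eqref{eq:graph} passes from $\rho_k$ to $\rho$ by Fatou's lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We assume \eqref{eq:GE}. In the first two subsections $u\in\D$ is a function
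for which $u$, $\nabla u$ and $\sqrt\Delta\,u$ are bounded, and
\[
 f=\sqrt\Delta\,u,\qquad F=|\nabla u|^2 .
\]
Both $f$ and $F$ lie in $L^2\cap L^\infty$. In view of \eqref{eq:P2}, one would
like to take for $\rho(x)$ the last time at which $P_tF(x)$ exceeds
$\lambda^2$. That time need not be continuous in $x$. We replace it by a
maximum of uniformly Lipschitz functions.

\subsection{A Lipschitz stopping height}

\begin{lemma}\label{lem:height}
For each $\lambda>0$ there is a Lipschitz function $\rho:M\to[0,\infty)$ such
that
\begin{itemize}
\item[(i)] $F^*>\lambda^2$ and $|\nabla\rho|\le\sqrt{C_0}\,\lambda^{-2}F^*$
almost everywhere on $\{\rho>0\}$;
\item[(ii)] $[\,|\nabla P_tu|\,]_{t=\rho}\le\sqrt{2C_0}\,\lambda$ on $M$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $T>\|u\|_\infty/\lambda$ and define
\begin{equation}\label{eq:rho}
 \rho=\max_{0\le t\le T}\varphi_t,\qquad
 \varphi_t=t\big(\lambda^{-2}P_tF-1\big).
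\end{equation}
Since $F$ is bounded, $t\mapsto\varphi_t(x)$ is continuous on $[0,T]$, with
$\varphi_0=0$. So the maximum is attained and $\rho\ge0$. By \eqref{eq:P1},
\[
 |\nabla\varphi_t|\le\sqrt{C_0}\,\lambda^{-2}F^*
 \le\sqrt{C_0}\,\lambda^{-2}\|F\|_\infty .
\]
Hence $\rho$ is Lipschitz, and in particular differentiable almost everywhere.

Suppose that $\rho(x)>0$, and choose $t$ with $\rho(x)=\varphi_t(x)$. Then
$t>0$ and $F^*(x)\ge P_tF(x)>\lambda^2$. The function $\rho-\varphi_t$ has a
minimum at $x$, so $\nabla\rho(x)=\nabla\varphi_t(x)$ if $\rho$ is
differentiable there. This proves (i).

Now let $x\in M$ and $t>\rho(x)$. If $t\le T$, then
$\varphi_t(x)\le\rho(x)<t$, which means $P_tF(x)<2\lambda^2$. By
\eqref{eq:P2}, $|\nabla P_tu(x)|\le\sqrt{2C_0}\,\lambda$. If $t>T$, then
\eqref{eq:P1} gives
$|\nabla P_tu(x)|\le\sqrt{C_0}\,\|u\|_\infty/T\le\sqrt{C_0}\,\lambda$.
Letting $t\downarrow\rho(x)$ proves (ii).
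\end{proof}

\subsection{The distribution function of the gradient}
Put $K=1+\sqrt{2C_0}$. Given $\lambda>0$, take $\rho$ from
Lemma~\ref{lem:height}. By (ii), the integrand on the left of \eqref{eq:graph}
exceeds $\lambda^2$ wherever $|\nabla u|>K\lambda$. By (i), we have
$\max\{1,|\nabla\rho|\}\le\sqrt{C_0}\,\lambda^{-2}F^*$ almost everywhere on
$\{\rho>0\}$. Thus Lemma~\ref{lem:graph} gives
\begin{equation}\label{eq:dist}
 \mu\{|\nabla u|>K\lambda\}
 \le\frac{7C_0}{\lambda^4}\int_{\{F^*>\lambda^2\}}F^*\,(f^*)^2\,\dif\mu .
\end{equation}
Let $4<p<\infty$. Multiply \eqref{eq:dist} by $pK^p\lambda^{p-1}$ and
integrate over $\lambda>0$. Then use H\"older's inequality, and
\eqref{eq:max} with the exponents $p/2>2$ and $p$. We find
\begin{align*}
 \|\nabla u\|_p^p
 &\le\frac{7C_0\,pK^p}{p-4}\int_M(F^*)^{(p-2)/2}(f^*)^2\,\dif\mu\\
 &\le\frac{7C_0\,pK^p}{p-4}\,\|F^*\|_{p/2}^{(p-2)/2}\|f^*\|_p^2
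 \le C_{p,C_0}\|\nabla u\|_p^{p-2}\|f\|_p^2 .
\end{align*}
The norm $\|\nabla u\|_p$ is finite because $\nabla u\in L^2\cap L^\infty$.
Consequently
\begin{equation}\label{eq:apriori}
 \|\nabla u\|_p\le C_{p,C_0}\|\sqrt\Delta\,u\|_p,\qquad4<p<\infty .
\end{equation}

\subsection{Passing to the Riesz transform}\label{sec:end}
Let $4<p<\infty$, $g\in C_c^\infty(M)$ and $b>0$. The function
$u=\int_0^bP_sg\,\dif s$ belongs to $\D$, and $\sqrt\Delta\,u=g-P_bg$. Both of
these functions are bounded, and $|\nabla u|\le b\sqrt{C_0}\,\|\nabla g\|_\infty$
by \eqref{eq:P2}. So \eqref{eq:R} and \eqref{eq:apriori} give
\[
 \|R(g-P_bg)\|_p\le C_{p,C_0}\|g-P_bg\|_p\le2C_{p,C_0}\|g\|_p .
\]
As $b\to\infty$, $P_bg$ converges in $L^2$ to an element of $\ker\Delta$.
Hence $RP_bg\to0$ in $L^2$, and almost everywhere along a sequence. By Fatou's
lemma, after renaming the constant,
\begin{equation}\label{eq:final}
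 \|Rg\|_p\le C_{p,C_0}\|g\|_p .
\end{equation}
Since $C_c^\infty(M)$ is dense in $L^2\cap L^p$ for the sum of the two norms,
\eqref{eq:final} holds for all $g\in L^2\cap L^p$. The Marcinkiewicz theorem
for the sublinear map $g\mapsto|Rg|$, between the exponents $2$ and $6$, gives
the same statement for $2<p\le4$. Thus $R$ extends boundedly to $L^p(M)$ for
every $2<p<\infty$.

Finally, let $f\in C_c^\infty(M)$. In proving the last inequality of the
theorem we may assume $\|\sqrt\Delta\,f\|_p<\infty$, and then it is
\eqref{eq:final} for $g=\sqrt\Delta\,f\in L^2\cap L^p$.
\hfill\qedsymbol

\end{document}
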